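# Local recognition of Chevalley groups of type $F_4$

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### 1.1 Overview

A local recognition result identifies a graph from the neighborhoods of its vertices, or a group from a few of its centralizers. For a Chevalley group both questions concern the commuting graph on its *fundamental subgroups*, the subgroups $\mathrm{SL}(2,F)$ generated by two opposite long root groups. Gramlich treated linear groups in [Gra04a], and in [Gra04b] symplectic groups in which a fundamental subgroup has centralizer of type $C_n$, $n\geqslant4$. Altmann and Gramlich showed that a centralizer of type $A_5(q)$ leads to $A_7(q)$ or $E_6(q)$, see [Alt07], [Gra09]. They recognize a Weyl graph inside the commuting graph and then apply the Curtis–Tits theorem.

This route is closed for type $F_4$, because infinitely many graphs are locally like the Weyl graph $\mathbb W(F_4)$, see [Str08], [GHS10]. Straub recognizes the Coxeter group $W(F_4)$ from the centralizers of a short and a long reflection under an additional assumption. He closes by asking for a recognition theorem for the Chevalley group [Str08, Section 3.3.3]. We prove one. Its hypotheses are those of the Altmann–Gramlich theorem with $C_3$ in place of $A_5$. Short roots are not needed, and neither the group nor the field has to be finite.

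**Theorem 1.1.** *Let $F$ be a field of characteristic not $2$. Let $G$ be a group with subgroups $X,Y\cong\mathrm{SL}(2,F)$ whose central involutions are $x,y$. Assume that*

- *$J\trianglelefteq C_G(x)$ with $J\cong\mathrm{Sp}(6,F)$ and $[X,J]=1$,*
- *$K\trianglelefteq C_G(y)$ with $K\cong\mathrm{Sp}(6,F)$ and $[Y,K]=1$,*
- *$X$ is fundamental in $K$, and $Y$ is fundamental in $J$,*
- *some $z\in J\cap K$ is the central involution of a fundamental subgroup of $J$ and of one of $K$.*

*If $G=\langle J,K\rangle$, then $G$ is isomorphic to $F_4(F)$, $\mathrm{Sp}(8,F)$ or $\mathrm{PSp}(8,F)$.*

All three groups occur. The same proof recognizes every group associated with a building of type $F_4$ in characteristic not $2$, including the forms of $E_6$, $E_7$ and $E_8$ of relative rank four (Theorem 4.2). For finite simple groups, identifications of this kind belong to Aschbacher's classical involution theorem [Asc77]. We use no part of the classification of finite simple groups.

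Our second result assumes no group action at all. Let $\mathbb S(2n,F)$ be the graph on the hyperbolic lines of a nondegenerate symplectic space $F^{2n}$, with perpendicular lines adjacent. This is the commuting graph on the fundamental subgroups of $\mathrm{Sp}(2n,F)$. Call a graph *octahedral* if, for any two vertices at distance $2$, each component of their common neighborhood is a single vertex or a complete bipartite graph $K_{n,n}$, where $n$ is any cardinal. In Section 3.1 we define a graph $\Gamma(F_4(F))$ on the cosets of $\mathrm{SL}(2,F)\circ\mathrm{Sp}(6,F)$ in $F_4(F)$.

**Theorem 1.2.** *Let $F$ be a field of characteristic not $2$, and let $\Gamma$ be a connected graph that is locally $\mathbb S(6,F)$. Then $\Gamma$ is octahedral if and only if*

- *$\Gamma\cong\mathbb S(8,F)$, or*
- *$\Gamma$ is covered by $\Gamma(F_4(F))$.*

*Both $\mathbb S(8,F)$ and $\Gamma(F_4(F))$ are simply connected.*

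Some hypothesis beyond the local graph is necessary, see Example 3.6.

The long vertices of $\mathbb W(F_4)$ form three disjoint $4$-cliques, and we work with only one of them. Its four centralizers contain root groups indexed by a root system of type $C_4$, and all commutator relations are known except for one kind. We show that the unknown commutators either vanish or are the sixteen missing root groups of $F_4$. Defining root elements as commutators is a device that goes back to Steinberg [Ste68]. The passage from the graph to the group continues local isomorphisms along triangles, as is usual in the covering theory of geometries.

#### 1.1.1 Organization

The rest of this section collects background. Section 2 constructs the missing root groups. Sections 3 and 4 apply this to graphs and to groups, and are independent of each other.

#### 1.1.2 General notations

Throughout, $F$ is a field of characteristic not $2$. We write ${}^ab=aba^{-1}$ and $[a,b]=aba^{-1}b^{-1}$, so that
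$$[ab,c]={}^a[b,c]\,[a,c],\qquad [a,bc]=[a,b]\,{}^b[a,c].$$
The neighborhood of a vertex $x$ is $x^\perp$, and $\{x,y\}^\perp=x^\perp\cap y^\perp$. A *covering* is a surjective graph homomorphism inducing isomorphisms of all local graphs. A connected graph is *simply connected* if every closed walk can be contracted through triangles. Every connected graph has a simply connected cover.

### 1.2 Root data

Let $\Phi$ be an irreducible reduced root system of rank at least $2$. A *root datum* of type $\Phi$ in a group $G$ is a family of nontrivial subgroups $U_\alpha$, $\alpha\in\Phi$, which generates $G$ and satisfies the following.

- **(RD1)** If $\beta\neq-\alpha$, then $[U_\alpha,U_\beta]$ lies in the group generated by the $U_{i\alpha+j\beta}$ with integers $i,j\geqslant1$.
- **(RD2)** For $1\neq u\in U_\alpha$ there is $m(u)\in U_{-\alpha}uU_{-\alpha}$ such that ${}^{m(u)}U_\beta=U_{s_\alpha(\beta)}$ for all $\beta$.
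- **(RD3)** For $\alpha$ simple, $U_{-\alpha}$ is not contained in $U_+=\langle U_\beta:\beta>0\rangle$.

We use these facts from [AB08, Section 7.8]. The element $m(u)$ is the only element of $U_{-\alpha}uU_{-\alpha}$ interchanging $U_\alpha$ and $U_{-\alpha}$. The group $G$ acts on a thick building of type $\Phi$ with kernel $Z(G)$, and $U_+$ acts faithfully. The $U_\alpha$ induce the root groups of an apartment. The roots lying in a subspace spanned by roots give the root datum of a residue.

Let $e_1,\dots,e_4$ be an orthonormal basis, and put $\bar\imath=-i$ and $e_{\bar\imath}=-e_i$. We write $ij$ for $e_i+e_j$, and $ijkl$ for $e_i+e_j+e_k+e_l$. The roots $ij$ with $j\neq\bar\imath$ form a system $\Psi$ of type $C_4$, whose long roots are the $ii$. Those orthogonal to $e_i$ form a system $\Psi_i$ of type $C_3$. Adding the sixteen long roots $\pm e_1\pm e_2\pm e_3\pm e_4$ to $\Psi$ gives a system $\Phi$ of type $F_4$.

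### 1.3 Groups of type $C_3(\mathbb A)$

Let $\mathbb A$ be a composition division algebra over $F$. It gives rise to the following isotropic algebraic groups, whose relative root systems are $C_3$, $C_4$ and $F_4$.

| $\dim\mathbb A$ | $C_3(\mathbb A)$ | $C_4(\mathbb A)$ | $F_4(\mathbb A)$ |
|---|---|---|---|
| 1 | $\mathrm{Sp}_6$ | $\mathrm{Sp}_8$ | $F_4$ |
| 2 | $\mathrm{SU}_6$ | $\mathrm{SU}_8$ | ${}^2E_6$ |
| 4 | form of $D_6$ | form of $D_8$ | form of $E_7$ |
| 8 | form of $E_7$ | none | form of $E_8$ |

We use the symbols $C_4(\mathbb A)$ and $F_4(\mathbb A)$ for the simple groups generated by the root groups. The next statement is part of Tits' classification of spherical buildings.

**Theorem 1.3. ([Tit74, Chapters 8 and 10], [TW02, Chapter 40])** *A thick building of type $C_4$ or $F_4$ with a residue isomorphic to the building of $C_3(\mathbb A)$ is the building of $C_4(\mathbb A)$ or $F_4(\mathbb A)$, respectively. In the first case $\mathbb A$ is associative.* □

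A group $J$ is *of type $C_3(\mathbb A)$* if it is a central quotient of the group generated by the root groups in the simply connected algebraic group. Each apartment of its polar space gives a *standard* root datum. Put $X_i=\langle U_{ii},U_{\bar\imath\bar\imath}\rangle$, and let $|i|,|j|,|k|$ be distinct. The commutator formulas in [TW02, Chapters 16 and 40] give the following.

- **(C1)** The long and short root groups are the additive groups of $F$ and $\mathbb A$.
- **(C2)** Every element of $U_{jk}$ is a commutator of elements of $U_{\bar\imath j}$ and $U_{ik}$.
- **(C3)** The commutator map $U_{ij}\times U_{i\bar\jmath}\to U_{ii}$ is the trace form of $\mathbb A$. It is nondegenerate and onto.
- **(C4)** $X_i\cong\mathrm{SL}(2,F)$, and $U_{ij}U_{\bar\imath j}U_{jj}/U_{jj}$ is the module $F^2\otimes_F\mathbb A$, with weight spaces $U_{ij}$ and $U_{\bar\imath j}$.

In particular, the central involution $x_i$ of $X_i$ inverts $U_{ij}$ and $U_{\bar\imath j}$. It centralizes the remaining root groups.

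The conjugates of $U_{11}$ are the *long root groups* of $J$. They correspond to the points of the polar space. Two of them commute if the points are collinear, and generate a *fundamental subgroup* otherwise. For a fundamental subgroup $Y$, let $L_J(Y)$ be generated by the long root groups that commute with $Y$. The next three facts are read off from the polar space and Tits' simplicity theorem [Tit64].

- **(C5)** Three commuting fundamental subgroups, with two long root groups chosen in each, determine a standard root datum. Given two commuting fundamental subgroups, exactly one fundamental subgroup commutes with both.
- **(C6)** $L_J(X_1)=\langle U_\alpha:\alpha\perp e_1\rangle$ is quasisimple. It is transitive on the long root groups, and on the fundamental subgroups, that commute with $X_1$.
- **(C7)** The long root groups commuting with $X_1$, $U_{22}$ and $U_{33}$ generate $U_{22}U_{23}U_{33}$. The elements of this group inverted by $x_2$ form $U_{23}$.

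For $\mathrm{Sp}(6,F)$ the long root groups are the transvection groups, and all seven facts are elementary linear algebra.

## 2 The missing root groups

**Definition 2.1.** *A* quadruple *of type $\mathbb A$ in a group $G$ is a family of subgroups $U_\alpha$, $\alpha\in\Psi$, generating $G$ such that for each $i$ the $U_\alpha$ with $\alpha\in\Psi_i$ form a standard root datum in a group $J_i$ of type $C_3(\mathbb A)$.*

Two roots of $\Psi$ lie in a common $\Psi_i$ unless they involve all four indices, as $12$ and $34$ do. So (RD1) is known for all other pairs. In particular $[X_i,J_i]=1$.

**Theorem 2.2.** *Let $G$ have a quadruple.*

- *If $[U_{12},U_{34}]=1$, then the quadruple is a root datum of type $C_4$.*
- *Otherwise it extends to a root datum of type $F_4$.*

The proof occupies the following five propositions. The hypotheses are invariant under signed permutations of the indices, so each statement also holds after such a relabeling.

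### 2.1 Commutator relations

**Proposition 2.3.** *Let $\alpha,\beta\in\Psi$ and $1\neq u\in U_\alpha$. Then ${}^{m(u)}U_\beta=U_{s_\alpha(\beta)}$.*

**Proof.** By its uniqueness, $m(u)$ is the same in every $J_i$ with $\alpha\in\Psi_i$. Only the case $\alpha=12$, $\beta=34$ is therefore in question. By (C2), $U_{34}=[U_{13},U_{\bar14}]$. The element $m(u)$ conjugates this group to $[U_{\bar23},U_{24}]=U_{34}$. □

**Proposition 2.4.** *The groups $[U_{12},U_{34}]$, $[U_{13},U_{24}]$ and $[U_{14},U_{23}]$ are equal. Call this group $U_{1234}$. It commutes with $U_{ij}$ for all $i,j\in\{1,2,3,4\}$. It is abelian, contains no involution, and is inverted by each $x_i$.*

**Proof.** Let $a\in U_{12}$ and $b\in U_{34}$. Write $b=[p,d]$ with $p\in U_{\bar13}$ and $d\in U_{14}$, and put $a'=[a,p]\in U_{23}$. The element $a$ commutes with $d$, and $b$ commutes with $a'$ and $d$. Hence
$${}^ab=[a'p,d]={}^{a'}b\,[a',d]=[a',d]\,b .$$
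Thus $[a,b]=[a',d]$, and the three groups agree by symmetry.

Each $U_{ij}$ commutes with both factors in one of the three descriptions. So $U_{1234}$ is abelian and the commutator map $U_{12}\times U_{34}\to U_{1234}$ is biadditive. By (C4), $X_1$ contains an element that inverts $U_{12}$, namely $x_1$, and an element that acts on $U_{12}$ by squaring. Both centralize $U_{34}$, so they invert and square $U_{1234}$. Squaring is therefore an automorphism of $U_{1234}$. □

By relabeling, we now have a group $U_\alpha$ for every $\alpha\in\Phi$. By (C3) and Proposition 2.4,
$$U_{\beta+\beta'}=[U_\beta,U_{\beta'}]\quad\text{for orthogonal short roots }\beta,\beta'\in\Phi.\tag{2.1}$$
Every long root is such a sum. Hence an element that permutes the short root groups according to a reflection does the same to all root groups. In particular, Proposition 2.3 holds for all $\beta\in\Phi$.

**Proposition 2.5.** *The groups $U_\alpha$, $\alpha\in\Phi$, satisfy* (RD1). *More precisely,*

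1. *$U_{1234}$ commutes with $U_{\bar12}$, $U_{\bar1234}$ and $U_{\bar1\bar234}$,*
2. *$[U_{\bar1\bar1},U_{1234}]\leqslant U_{\bar1234}$,*
3. *$[U_{\bar3\bar4},U_{1234}]\leqslant U_{12}U_{12\bar3\bar4}$,*
4. *$[U_{1234},U_{1\bar2\bar3\bar4}]\leqslant U_{11}$.*

**Proof.** Up to relabeling, these statements and Proposition 2.4 cover all pairs of roots for which (RD1) is not already known.

1. Let $w\in U_{\bar12}$, $a\in U_{23}$ and $d\in U_{14}$. Then ${}^wa=a$ and ${}^wd=d'd$, where $d'\in U_{24}$ commutes with $a$ and $d$. So $w$ centralizes $[a,d]$. The other two claims follow from $U_{\bar1234}=[U_{\bar12},U_{34}]$ and $U_{\bar1\bar234}=[U_{\bar13},U_{\bar24}]$.

2. Let $t\in U_{\bar1\bar1}$, $a\in U_{12}$ and $b\in U_{34}$. Then ${}^tb=b$ and ${}^ta=a'za$ with $a'\in U_{\bar12}$ and $z\in U_{22}$. By part 1, ${}^t[a,b]=[a,b][a',b]$, and $[a',b]\in U_{\bar1234}$.

3. Let $w\in U_{\bar3\bar4}$, $a\in U_{13}$ and $d\in U_{24}$. Then ${}^wa=a'a$ and ${}^wd=d'd$ with $a'\in U_{1\bar4}$ and $d'\in U_{2\bar3}$. By part 1, the group $U_{1234}U_{12}U_{12\bar3\bar4}$ is abelian and is centralized by $a,a',d,d'$. Therefore
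$${}^w[a,d]=[a,d]\,[a,d']\,[a',d]\,[a',d']\in[a,d]\,U_{12}U_{12\bar3\bar4}.$$

4. Let $u\in U_{1234}$, $w\in U_{\bar3\bar4}$ and $b\in U_{1\bar2}$. By part 3, $[u,w]=ru''$ with $r\in U_{12}$ and $u''\in U_{12\bar3\bar4}$. By part 1, $b$ commutes with $u$ and $u''$, and $[w,b]$ commutes with $r$ and $u''$. Hence ${}^u[w,b]=[ru''w,b]=[w,b][r,b]$. Since $[r,b]\in U_{11}$ commutes with $[w,b]$,
$$[u,[w,b]]=[r,b].\tag{2.2}$$
The elements $[w,b]$ generate $U_{1\bar2\bar3\bar4}$. □

### 2.2 Weyl elements

Put $\sigma=x_2x_3$. This element centralizes all long root groups, and it inverts $U_{12}$, $U_{\bar12}$ and $U_{\bar3\bar4}$. In particular, the factor $r$ in $[u,w]=ru''$ is unique.

**Proposition 2.6.** *If $1\neq u\in U_{1234}$ and $1\neq w\in U_{\bar3\bar4}$, then $r\neq1$.*

**Proof.** Otherwise ${}^wu=cu$ with $c\in U_{12\bar3\bar4}$. Conjugation by $\sigma$ gives ${}^{w^{-1}}u=cu$. Since $w$ commutes with $c$, we get $u={}^{w^{-1}}(cu)=c^2u$, and so $c=1$.

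Thus $u$ is centralized by $w$ and by $U_{34}$, hence by $m(w)$. It follows that $u\in U_{1234}\cap U_{12\bar3\bar4}$. Then $u$ is centralized by $U_{33}$ and $U_{\bar3\bar3}$, hence by $x_3$. But $x_3$ inverts $u$, a contradiction. □

**Proposition 2.7.** *Let $\gamma=1234$ and $1\neq u\in U_\gamma$. There is $u'\in U_{-\gamma}$ such that $n=u'uu'$ satisfies ${}^nU_\beta=U_{s_\gamma(\beta)}$ for all $\beta\in\Phi$.*

**Proof.** By Proposition 2.6, (C3) and (2.2), there is $v\in U_{1\bar2\bar3\bar4}$ such that $t=[u,v]\in U_{11}$ is nontrivial. In $X_1$ write $m(t)=t'tt'$ with $t'\in U_{\bar1\bar1}$. Put
$$u'=[v,t']\in U_{-\gamma}.$$
By (2.1) it suffices to consider short roots $\beta$. Those orthogonal to $\gamma$ are centralized by $n$. Since the indices $2,3,4$ play the same role, it remains to show that $n$ interchanges $U_{12}$ with $U_{\bar3\bar4}$, and $U_{\bar1\bar2}$ with $U_{34}$.

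Let
$$Q_0=U_{22}U_{12\bar3\bar4}U_{\bar12\bar3\bar4},\qquad Q=U_{12}U_{\bar12}U_{\bar3\bar4}Q_0 .$$
By Proposition 2.5, $Q$ is a group, $Q_0$ is central in it, $M=Q/Q_0$ is abelian, and $u,v,t'$ normalize $Q$ and $Q_0$. Let $M_1,M_2,M_3$ be the images of $U_{12},U_{\bar12},U_{\bar3\bar4}$ in $M$. These three root groups embed in $M$, because $\sigma$ inverts them and centralizes $Q_0$.

Write $M$ additively, and let $\hat g$ denote the endomorphism $g-1$. Then
$$\hat u:M_3\to M_1,\qquad \hat v:M_2\to M_3,\qquad \hat t':M_1\to M_2,$$
and each of these vanishes on the other two groups $M_i$. As for elementary matrices, $\hat t=\hat u\hat v$ and $\hat u'=\hat v\hat t'$. By (C4),
$$\hat u\hat u'=\hat t\hat t'=-1\quad\text{on }M_1 .$$
By Proposition 2.6, $\hat u$ is injective on $M_3$. Hence also $\hat u'\hat u=-1$ on $M_3$. It follows that $n$ acts on $M_1$ as $\hat u'$ and on $M_3$ as $\hat u$, so that it interchanges $M_1$ and $M_3$.

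For $c\in U_{\bar3\bar4}$ we thus have ${}^nc=az$ with $a\in U_{12}$ and $z\in Q_0$, and every $a$ occurs. Since $\sigma$ commutes with $n$, it inverts $az$. This gives $z^2=1$, and so ${}^n(c^2)=a^2$. Squaring is bijective on both root groups, whence ${}^nU_{\bar3\bar4}=U_{12}$. In the same way ${}^nU_{12}=U_{\bar3\bar4}$.

Now replace the six roots defining $Q$ by their negatives, and keep $u,v,t'$. The three operators become
$$\hat u:M_1\to M_3,\qquad\hat v:M_3\to M_2,\qquad\hat t':M_2\to M_1 .$$
This time $\hat t=-\hat v\hat u$ and $\hat u'=-\hat t'\hat v$, so $\hat u'\hat u=\hat t'\hat t=-1$ on $M_1$. In particular $u'\neq1$, and $\hat u'$ is injective on $M_3$ by Proposition 2.6. As before, $n$ interchanges $U_{\bar1\bar2}$ and $U_{34}$. □

**Proof of Theorem 2.2.** The sixteen new groups are conjugate by Proposition 2.3, so they are all trivial or all nontrivial. Propositions 2.3, 2.5 and 2.7 give (RD1) and (RD2), for $\Psi$ in the first case and for $\Phi$ in the second. By (RD1), $U_+$ is nilpotent. By (RD2), each $\langle U_\alpha,U_{-\alpha}\rangle$ is conjugate to a rank one subgroup of $J_1$, and so is not nilpotent. This gives (RD3). □

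**Corollary 2.8.** *If $G$ has a quadruple of type $\mathbb A$, then $G/Z(G)$ is isomorphic to $C_4(\mathbb A)$ or $F_4(\mathbb A)$. If $\mathbb A=F$, then $G$ itself is isomorphic to $\mathrm{Sp}(8,F)$, $\mathrm{PSp}(8,F)$ or $F_4(F)$, and the $U_\alpha$ correspond to the standard root groups.*

**Proof.** In either case of Theorem 2.2, the roots orthogonal to $e_1$ are those of $\Psi_1$. So the building of $J_1$ is a residue of the building of $G$, and Theorem 1.3 applies.

Let $\mathbb A=F$, and lift the standard root elements of $G/Z(G)$ to the groups $U_\alpha$. For every positive system, $U_+$ maps injectively to $G/Z(G)$. Hence the lifts satisfy Chevalley's commutator relations. Each $\langle U_\alpha,U_{-\alpha}\rangle$ also maps injectively, being conjugate to a subgroup of $J_1$ that meets $Z(J_1)$ trivially. Hence $h_\alpha(s)h_\alpha(t)=h_\alpha(st)$ holds in $G$. By Steinberg's presentation [Ste68, Theorem 8], $G$ is a quotient of the universal Chevalley group. □

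## 3 Local recognition of graphs

Put $\Delta=\mathbb S(6,F)$. By a *plane* we mean a $3$-dimensional subspace containing a hyperbolic line $\ell$. It has the form $\ell\oplus p$, where the point $p\perp\ell$ is its radical, and it contains $|F|^2$ hyperbolic lines. In $F^6$, the subspace perpendicular to a plane is a plane with the same radical.

Two distinct hyperbolic lines that meet span a plane, and their common neighbors in $\Delta$ are the hyperbolic lines of the perpendicular plane. Two that do not meet have at most one common neighbor. In particular, every triangle of a graph that is locally $\Delta$ lies in a unique $4$-clique.

### 3.1 Two examples

Let $G$ be $\mathrm{PSp}(8,F)$ or $F_4(F)$. Its root groups $U_\alpha$, $\alpha\in\Psi$, form a quadruple. They do generate $F_4(F)$, since there the structure constant of $[U_{12},U_{34}]$ is $\pm2$.

Put $P_i=X_iJ_i$. For $i\neq1$ choose $n_i=m(u)$ with $1\neq u\in U_{\bar1i}$. Let $v_1=P_1$ and $v_i=n_iP_1$ in $G/P_1$, so that $v_i$ has stabilizer $P_i$.

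**Definition 3.1.** *$\Gamma(G)$ is the graph on $G/P_1$ whose edges are the translates of $\{v_1,v_2\}$.*

Clearly $\Gamma(\mathrm{PSp}(8,F))=\mathbb S(8,F)$.

**Proposition 3.2.** *$\Gamma(G)$ is locally $\Delta$, octahedral and simply connected.*

**Proof.** The graph is connected because $P_1$ and $n_2$ generate $J_1$ and $J_2$, and hence $G$. Attach the subgroup ${}^gX_1$ to the vertex $gP_1$. For $i\neq j$, the stabilizer of $v_i$ in $J_j$ is the full normalizer of $X_i$ in $J_j$. So the $J_j$-orbit of $v_i$ is in bijection with the fundamental subgroups of $J_j$, and it is the same orbit for all three values of $i$.

Since $J_j$ is transitive on ordered pairs of commuting fundamental subgroups, the $v_i$ form a clique and $G$ is transitive on ordered edges. Thus $v_1^\perp$ is the $J_1$-orbit of $v_2$, and two of its vertices are adjacent exactly when their subgroups commute. So the graph is locally $\Delta$.

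Let $u,v$ be at distance $2$, and let $xy$ be an edge in $\{u,v\}^\perp$. We may take $x=v_1$ and $y=v_4$. Then $u$ and $v$ are hyperbolic lines for the group $\mathrm{Sp}(4,F)$ common to $J_1$ and $J_4$. If they do not meet, the edge $xy$ is a component of $\{u,v\}^\perp$.

If they meet, we may take $u=v_3$ and $v=sv_3$ with $s\in U_{23}$. Put $A=\langle U_{12},U_{\bar12}\rangle$ and $B=\langle U_{24},U_{2\bar4}\rangle$. The neighbors of $y$ in $\{u,v\}^\perp$ form the orbit $Ax$, and those of $x$ form $By$. The groups $A$ and $B$ commute with each other and with $s$. Moreover, $A$ fixes $u$ and $y$, and $B$ fixes $u$ and $x$. Hence the component is the complete bipartite graph on $Ax\cup By$.

Finally, lift the clique $\{v_i\}$ to a clique $\{\tilde v_i\}$ in the universal cover. Lift each $P_i$ to a group $\tilde P_i$ of automorphisms fixing $\tilde v_i$. The lifts agree on intersections, so they generate a vertex-transitive group $\tilde G$ with a quadruple. By Corollary 2.8, the kernel of $\tilde G\to G$ is central and lies in $\tilde P_1$. It is therefore trivial, and so is the covering. □

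**Remark 3.3.** The normalizer of $X_1$ in $F_4(F)$ is the group of $F$-points of $(\mathrm{SL}_2\times\mathrm{Sp}_6)/\mu_2$. Its quotient by $P_1$ is $F^\times/F^{\times2}$. This is therefore the fundamental group of the commuting graph on the fundamental subgroups of $F_4(F)$. For odd $q$, the graph $\Gamma(F_4(q))$ is a double cover of the commuting graph, with $2q^{14}(q^4+1)(q^{12}-1)/(q^2-1)$ vertices.

### 3.2 Closed walks in the local graph

**Lemma 3.4.** *Every closed walk of even length in $\Delta$ can be contracted through quadrangles.*

**Proof.** We work with walks modulo backtracking and quadrangles. If $\ell,\ell'$ have a common neighbor $m$, the class $t(\ell,\ell')$ of the walk $\ell,m,\ell'$ does not depend on $m$. If three lines have a common neighbor, then
$$t(\ell_0,\ell_1)\,t(\ell_1,\ell_2)=t(\ell_0,\ell_2).\tag{3.1}$$

We claim that (3.1) also holds for any three hyperbolic lines through a point $Fe$. These lines form an affine space over the symplectic space $e^\perp/Fe$. Take $\ell_0$ as origin, and let $\ell_1,\ell_2$ correspond to $b_1,b_2$. The three lines have a common neighbor unless $b_1,b_2$ are independent and perpendicular. In that case choose $b_3$ perpendicular to none of $b_1$, $b_2$, $b_1-b_2$, which is possible as $|F|\geqslant3$. The corresponding line has a common neighbor with any two of $\ell_0,\ell_1,\ell_2$, and the claim follows.

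Fix a hyperbolic line $\ell_p$ through each point $p$. Let $\Lambda$ be the graph on the points in which nonperpendicular points are adjacent. For an edge $pq$ of $\Lambda$, spanning the line $\ell$, put $t(p,q)=t(\ell_p,\ell)\,t(\ell,\ell_q)$. The three sides of a triangle of $\Lambda$ lie in a plane, and so have a common neighbor in $\Delta$. By the claim, $t$ is trivial around triangles of $\Lambda$.

The graph $\Lambda$ is simply connected. Indeed, four hyperplanes cover $F^6$ only if $|F|=3$ and they form a pencil [BB66]. So the four points of a walk of length $3$ either have a common neighbor or fill a hyperbolic line. In both cases the walk can be shortened through triangles. Hence $t$ is trivial on all closed walks of $\Lambda$.

A closed walk of even length in $\Delta$ is a product of classes $t(\ell,\ell')$. Any two hyperbolic lines in $m^\perp$ are joined by a chain of hyperbolic lines in $m^\perp$ in which consecutive lines meet. So we may assume that consecutive lines meet. By the claim, the product is then conjugate to the value of $t$ on the closed walk in $\Lambda$ through the points of intersection. □

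### 3.3 Graphs that are locally $\mathbb S(6,F)$

Let $\Gamma$ be connected, octahedral and locally $\Delta$. For each vertex $x$ fix a $6$-dimensional symplectic space $V_x$ and an isomorphism $y\mapsto\ell_x(y)$ from $x^\perp$ to its graph of hyperbolic lines.

**Proposition 3.5.** *For each edge $xy$ there is a semilinear similitude*
$$\phi_{xy}:\ell_x(y)^\perp\to\ell_y(x)^\perp,$$
*unique up to a scalar, that maps $\ell_x(z)$ to $\ell_y(z)$ for all $z\in\{x,y\}^\perp$. If $\{x,y,u,w\}$ is a clique, then $\phi_{ux}\phi_{yu}\phi_{xy}$ acts on $\ell_x(w)$ as a scalar.*

**Proof.** Let $\Pi$ be a plane in $\ell_x(y)^\perp$, and let $S$ be the set of vertices $z$ with $\ell_x(z)\subset\Pi$. Choose $y'\neq y$ with $\ell_x(y')\subset\Pi^\perp$. Then $S$ is the set of neighbors of $x$ in $\{y,y'\}^\perp$. As $\Gamma$ is octahedral, a second vertex $x'\in\{y,y'\}^\perp$ is adjacent to all of $S$. So the lines $\ell_y(z)$, $z\in S$, lie in the plane $(\ell_y(x)+\ell_y(x'))^\perp$.

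By symmetry, the bijection $\ell_x(z)\mapsto\ell_y(z)$ induces a bijection between the planes of the two $4$-spaces. It commutes with taking perpendicular lines, so it also induces a bijection of points preserving incidence with hyperbolic lines. Two distinct points are perpendicular exactly when no hyperbolic line contains both. Thus the point map preserves perpendicularity, and hence all lines $\{p,q\}^{\perp\perp}$. The fundamental theorem of projective geometry gives $\phi_{xy}$.

Let $p$ be a point of $\ell_x(w)$. Choose $v\neq u$ with $\ell_x(v)\subset\ell_x(u)\oplus p$. Then $xy$ is an edge in $\{u,v\}^\perp$. The neighbors of $x$ there are given by the plane $\ell_x(y)\oplus p$, and those of $y$ by $\ell_y(x)\oplus\phi_{xy}p$. In $V_u$ these planes become
$$\ell_u(y)\oplus\phi_{xu}p\qquad\text{and}\qquad\ell_u(x)\oplus\phi_{yu}\phi_{xy}p .$$
They are perpendicular, because the component is complete bipartite. So $\phi_{xu}p$ and $\phi_{yu}\phi_{xy}p$ are perpendicular points of the hyperbolic line $\ell_u(w)$, and thus equal. A semilinear map fixing every point of a line is a scalar. □

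**Example 3.6.** For a hyperbolic line $\ell$, let $t_\ell\in\mathrm{PSp}(6,F)$ be induced by the involution with $(-1)$-eigenspace $\ell$. A product $t_\ell t_m$ is of the same form exactly when $\ell\perp m$, and it then equals $t_{(\ell+m)^\perp}$. So the Cayley graph of $\mathrm{PSp}(6,F)$ on these involutions is locally $\Delta$. It is a quotient of one of the graphs that Brouwer attaches to partial linear spaces with lines of size three [Bro23].

A common neighbor $t_\ell$ of $1$ and $t_m$ has label $\ell$ at $1$ and label $(\ell+m)^\perp$ at $t_m$. Thus the lines in a plane correspond to the lines through a point. By Proposition 3.5, this graph is not octahedral.

From now on let $\Gamma$ be simply connected. By Proposition 3.5, the field automorphisms of the $\phi_{xy}$ compose to the identity around triangles. After twisting each $V_x$ by a field automorphism, we may therefore assume that all $\phi_{xy}$ are linear. The same argument applies to their multipliers modulo squares. After rescaling the forms, we may choose the $\phi_{xy}$ to be isometries with $\phi_{yx}=\phi_{xy}^{-1}$. The scalar in Proposition 3.5 is then a sign $\eta(xyu)$, independent of the order of $x,y,u$.

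**Proposition 3.7.** *There are a sign $\varepsilon$ and, for each vertex $x$, a $2$-dimensional symplectic space $E_x$ with isometries $\iota_{xy}:\ell_y(x)\to E_x$, $y\in x^\perp$, such that for every triangle $xyu$*
$$\iota_{xu}\,\phi_{yu}\,\iota_{xy}^{-1}=\varepsilon\,\eta(xyu).$$

**Proof.** Fix $x$. For an edge $yu$ of $x^\perp$, let $\tau_{yu}:\ell_y(x)\to\ell_u(x)$ be the restriction of $\eta(xyu)\phi_{yu}$. Around a triangle $yuw$ of $x^\perp$, these maps compose to the sign
$$\eta(xyu)\,\eta(xuw)\,\eta(xwy)\,\eta(yuw),$$
which is symmetric in the four vertices.

Consider a quadrangle in $x^\perp$. Its two pairs of opposite vertices span perpendicular planes of $V_x$ with a common radical $Fe$. For each vertex $z$ of the quadrangle put $e_z=\phi_{xz}e$ and $\Pi_z=\ell_z(x)\oplus Fe_z$.

For an edge $zz'$ of the quadrangle, $e$ lies on the line of the fourth vertex of the clique through $x,z,z'$. Hence $\eta(xzz')\phi_{zz'}$ maps $e_z$ to $e_{z'}$ and $\Pi_z$ to $\Pi_{z'}$. It extends $\tau_{zz'}$, and it preserves the vertex of $\Gamma$ attached to each hyperbolic line. The composition around the quadrangle therefore fixes every hyperbolic line of $\Pi_z$ as well as the vector $e_z$. So it is the identity.

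By Lemma 3.4, $\tau$ is trivial on all closed walks of even length in $x^\perp$. It therefore takes the same value $\varepsilon_x$ on all closed walks of odd length, and this value is the sign displayed above. Adjacent vertices lie in a common $4$-clique, so $\varepsilon_x=\varepsilon$ does not depend on $x$. The maps $\varepsilon\tau_{yu}$ are trivial on all closed walks of the connected graph $x^\perp$. They identify all the spaces $\ell_y(x)$ with one space $E_x$. □

**Proposition 3.8.** *$\Gamma$ is isomorphic to $\mathbb S(8,F)$ or to $\Gamma(F_4(F))$.*

**Proof.** Let $W_x$ be the orthogonal sum of $E_x$ and $V_x$. For an edge $xy$ define an isometry $\Theta_{xy}:W_x\to W_y$ by
$$\iota_{xy}^{-1}\ \text{ on }E_x,\qquad\iota_{yx}\ \text{ on }\ell_x(y),\qquad\phi_{xy}\ \text{ on }\ell_x(y)^\perp .$$
Then $\Theta_{yx}=\Theta_{xy}^{-1}$. Let $\{x,y,u,w\}$ be a clique. The map $\Theta_{ux}\Theta_{yu}\Theta_{xy}$ is $\eta(xyu)$ on $\ell_x(w)$, and it is $\varepsilon\eta(xyu)$ on $E_x$. By cyclic symmetry it is $\varepsilon\eta(xyu)$ on $\ell_x(y)$ and $\ell_x(u)$ too. Up to a global sign, it therefore acts as
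$$\varepsilon\ \text{ on }\ell_x(w),\qquad 1\ \text{ on the perpendicular subspace of }W_x.\tag{3.2}$$

A *germ* at $x$ consists of a vertex $x'$ and an isometry $g:W_x\to W_{x'}$, taken up to sign, with $gE_x=E_{x'}$. It induces an isomorphism $y\mapsto y'$ from $x^\perp$ to $x'^\perp$. Its *continuation* to $y\in x^\perp$ is the germ $\Theta_{x'y'}\,g\,\Theta_{yx}$ at $y$. This germ sends $x$ to $x'$ and agrees with $g$ on $\{x,y\}^\perp$. Continuation along an edge and back returns $g$. By (3.2), so does continuation around a triangle.

Since $\Gamma$ is simply connected, every germ extends uniquely to a family of germs, one at each vertex, that is closed under continuation. These families form a group $G$ under composition, inverses being obtained from inverse germs. The group $G$ acts vertex-transitively on $\Gamma$, and the stabilizer of $x$ is
$$(\mathrm{Sp}(E_x)\times\mathrm{Sp}(V_x))/\{\pm1\}.$$

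Fix a clique $v_1,v_2,v_3,v_4$, and let $X_i$ and $J_i$ be the images of $\mathrm{Sp}(E_{v_i})$ and $\mathrm{Sp}(V_{v_i})$. Choose two points in each $E_{v_i}$. Through the maps $\iota$ they give a frame in each $V_{v_j}$, and so a standard root datum in $J_j$. By Proposition 3.7, $\phi_{v_iv_j}$ respects these frames. By the definition of continuation, the root groups of the four $J_i$ therefore fit together to a quadruple.

The $J_i$ generate the stabilizer $X_1J_1$ of $v_1$ and an element moving $v_1$ to $v_2$. As $\Gamma$ is connected, they generate $G$. By Corollary 2.8, and since $X_1\cap J_1\neq1$, the group $G$ is $\mathrm{PSp}(8,F)$ or $F_4(F)$. It is transitive on ordered edges, and $v_2=n_2v_1$. Hence $\Gamma\cong\Gamma(G)$. □

**Proof of Theorem 1.2.** A covering maps each component of a common neighborhood $\{u,v\}^\perp$ isomorphically onto such a component, and every component downstairs arises in this way. So a graph is octahedral exactly when its universal cover is. Now apply Propositions 3.2 and 3.8. The graph $\mathbb S(8,F)$ has diameter $2$, so every covering defined on it is injective. □

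## 4 Group theoretic applications

### 4.1 Recognizing groups of type $F_4$

**Lemma 4.1.** *Let $J\trianglelefteq C_G(X)$ and $K\trianglelefteq C_G(Y)$ be of type $C_3(\mathbb A)$, with $X$ fundamental in $K$ and $Y$ fundamental in $J$. If $L_J(Y)$ and $L_K(X)$ share an element that is central in neither, then they are equal.*

**Proof.** Put $L=L_J(Y)$. It centralizes $Y$, and so normalizes $K$. Thus $L\cap K$ is a noncentral normal subgroup of the quasisimple group $L$, whence $L\leqslant K$. As $L$ centralizes $X$, it normalizes $L_K(X)$. The same argument now gives $L\leqslant L_K(X)$. The reverse inclusion follows by symmetry. □

**Theorem 4.2.** *Let $\mathbb A$ be a composition division algebra over $F$, and let $G$ be a group with subgroups $X,Y,Z,J,K$ such that*

- *$J\trianglelefteq C_G(X)$ and $K\trianglelefteq C_G(Y)$ are of type $C_3(\mathbb A)$,*
- *$X$ is fundamental in $K$, and $Y$ is fundamental in $J$,*
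- *$Z$ is fundamental in both $J$ and $K$.*

*If $G=\langle J,K\rangle$, then $G$ has a quadruple of type $\mathbb A$. In particular, $G/Z(G)$ is isomorphic to $F_4(\mathbb A)$ or $C_4(\mathbb A)$, and to $F_4(\mathbb A)$ if $\mathbb A$ is an octonion algebra.*

**Proof.** Put $X_1=X$, $X_2=Y$, $X_3=Z$, $J_1=J$ and $J_2=K$. The group $Z$ commutes with $X$ and $Y$, so Lemma 4.1 gives $L_J(Y)=L_K(X)$. By (C5) and (C6), exactly one conjugate $X_4$ of $Z$ under this group commutes with $Z$. It is fundamental in both $J$ and $K$.

For $i=3,4$ choose $g_i\in J$ that interchanges $X_2$ and $X_i$ and normalizes $X_{7-i}$. Put $J_i={}^{g_i}K$. Then, for every $i$, we have $J_i\trianglelefteq C_G(X_i)$, and the three groups $X_j$, $j\neq i$, are fundamental in $J_i$. By Lemma 4.1, $L_{J_i}(X_j)=L_{J_j}(X_i)$ for all $i\neq j$.

Every automorphism of $\mathrm{SL}(2,F)$ permutes its unipotent subgroups [Die71, Chapter IV]. So the long root groups in $X_i$ are the same in all $J_j$. Choose two of them, $U_{ii}$ and $U_{\bar\imath\bar\imath}$, in each $X_i$. By (C5), this determines a standard root datum in each $J_j$.

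Let $\{i,j,k,l\}=\{1,2,3,4\}$ and $L=L_{J_i}(X_j)$. By (C6), the long root groups of $J_i$ commuting with $X_j$ are the $L$-conjugates of $U_{kk}$. The same holds with $i$ and $j$ interchanged. By (C7), the root groups for $\pm e_k\pm e_l$ are therefore the same in $J_i$ and $J_j$. So we have a quadruple, and Corollary 2.8 applies. □

**Proof of Theorem 1.1.** Since $J\leqslant C_G(X)\leqslant C_G(x)$, we have $J\trianglelefteq C_G(X)$. Likewise $K\trianglelefteq C_G(Y)$.

The involution $z\in K$ commutes with $y$. It differs from $y$, because $y$ centralizes $K$ and $z$ does not. So $y$ and $z$ belong to perpendicular hyperbolic lines for $J$, and $z$ is a noncentral element of $L_J(Y)$. The same holds for $L_K(X)$. By Lemma 4.1, these two groups are one group $L\cong\mathrm{Sp}(4,F)$.

Let $Z$ and $Z'$ be the fundamental subgroups of $J$ and $K$ with central involution $z$. Then $C_L(z)=Z\times W$ with $W\cong\mathrm{SL}(2,F)$, and $Z'$ is normal in $C_L(z)$. Every nontrivial normal subgroup of $Z'$ contains $z$, so $Z'\cap W=1$. Hence $Z'$ centralizes $W$, that is, $Z'\leqslant Z\times Z(W)$. As $Z'$ has no subgroup of index $2$, we get $Z'\leqslant Z$, and $Z'=Z$ by symmetry.

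Theorem 4.2 now provides a quadruple of type $F$, and Corollary 2.8 completes the proof. □

### 4.2 Outlook

The restriction on the characteristic is inherent in the hypotheses. In characteristic $2$, the commutator $[U_{12},U_{34}]$ vanishes in $F_4(F)$, and the subgroups $J$ and $K$ generate only a subgroup of type $C_4$.

Two questions about graphs remain open. We have not determined which graphs are covered by $\Gamma(F_4(F))$, beyond the covers of the commuting graph described in Remark 3.3. We also do not know which graphs besides the covers and quotients of Example 3.6 are locally $\mathbb S(6,F)$ without being octahedral.
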